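\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\Mout}{M_{\mathrm{out}}}
\newcommand{\Etop}{E_{\mathrm{top}}}
\newcommand{\Erel}{E_{\mathrm{rel}}}
\newcommand{\dfm}{\mathrm{def}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prp}[lm]{Proposition}
\newtheorem{cy}[lm]{Corollary}
\newtheorem*{ques}{Question}
\newtheorem*{thmAs}{Theorem A (summary)}
\newtheorem*{thmBs}{Theorem B (summary)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}
\newtheorem{rem}[lm]{Remark}

\begin{document}
\title[The deformation theorem for symplectic cohomology]{A Short Proof of the Deformation Theorem for Symplectic Cohomology with Supports}
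\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a Liouville domain in a symplectic manifold $M$. Groman proved that if a compact set $K\subset D$ has small intrinsic boundary depth, then the symplectic cochains of $M$ with support on $K$ retract onto a small deformation of the intrinsic symplectic cohomology, compatibly with restriction, the BV operator and the product. We give a shorter proof under the same hypotheses. We normalize the generators outside $D$ so that the relative filtration is measured by the energy of a second, semipositive two-form. All estimates then take place in one collar, where they reduce to the crossing estimate of Usher and Hein. The algebra reduces to inverting one block of the differential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A conceptual overview}
A compact subset $K$ of a Liouville domain $D\subset M$ has two Floer theories. The ambient complex $SC^*_M(K)$ of Varolgunes \cite{V} counts solutions in $M$ and is defined over the Novikov ring. The intrinsic complex $SC^*_{\widehat D,\theta}(K)$ counts solutions in the completion $\widehat D$. It is defined over the ground ring and is far easier to compute.

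The two were compared by Sun for index-bounded domains \cite{Sun}, by Borman, Sheridan and Varolgunes for divisor complements \cite{BSV}, and by Groman and Varolgunes for complete embeddings \cite{GV}. For an arbitrary embedding, Groman \cite{G} proved that the ambient theory is a convergent deformation of the intrinsic one whenever the latter has small boundary depth in the sense of Usher \cite{U11}.

Groman's proof estimates Floer solutions throughout the exterior of $D$. In his normalization a solution may lose relative energy at an exterior end, and this loss is offset by an energy quantization theorem for the exterior. Yet the exterior generators are eventually cancelled by the completion of the telescope. This suggests the following.

\begin{ques}
Can the deformation theorem be proved by estimating solutions only in a collar of $\partial D$?
\end{ques}

We show that it can. If the exterior generators are normalized by the intercept of the Hamiltonian on the collar, rather than by their actions, there is no loss to offset.

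\subsection{Main results}
Our hypotheses are those of \cite{G}. The manifold $M$ is closed or geometrically of finite type, and $D\subset M$ is a compact Liouville domain whose primitive $\theta$ is defined near $D$. The ground ring $R$ is an integral domain. Where classical transversality fails, $R$ is a field of characteristic zero and we assume, as \cite{G} does, a Floer-local theory of virtual counts (\S\ref{ssPackage}). Both theorems hold with one constant $\hbar>0$, which depends only on data in a collar of $\partial D$.

\paragraph{\textbf{Formal locality.}}
The first statement identifies the leading term.

\begin{thmAs}
For compact $K\subset D$, the complex $SC^*_M(K)$ carries a relative valuation. Its nonnegative part is a closed subcomplex with dense span, whose reduction modulo $T^\hbar$ is homotopy equivalent to the intrinsic complex with coefficients in $\Lambda_{[0,\hbar)}$. Restriction, the BV operator and the product reduce to their intrinsic versions.
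\end{thmAs}

\paragraph{\textbf{Quantitative deformation.}}
The main theorem is \cite[Theorem B]{G}. Let $\beta(K)$ be the boundary depth of the intrinsic complex over $\bQ$. Call an operator \emph{small} if its norm is less than $e^{-\hbar}$ and it raises the relative valuation by at least $\hbar$.

\begin{thmBs}
If $\beta(K)<\hbar$, there is a special deformation retraction
\[
SC^*_M(K)\longrightarrow\bigl(SH^*_{\widehat D,\theta}(K;\bQ)\widehat\otimes\Lambda,\ d_{\dfm}\bigr)
\]
with $d_{\dfm}$ small. It is an isometry on cohomology, and its leading term is the comparison of Theorem A. Restriction, the BV operator and the product transfer to chain maps which differ from the intrinsic operations by small operators.
\end{thmBs}

The precise statements are in \S\ref{ssThmA} and \S\ref{ssThmB}.

\begin{rem}
We prove every clause of \cite[Theorem B]{G} and use no result of that paper. Our estimate on the product does not need the assumption $d_{\dfm}=0$ made there. Theorem A is included because Theorem B refers to it. We do not revisit the results of \cite{G} in which $D$ or $\theta$ varies, namely the clause of its Theorem A on nested domains and the study of the invariant $\tau$.
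\end{rem}

\subsection{Proof overview}
The general plan is Groman's: use Hamiltonians of small slope on a collar, keep track of a norm and a relative valuation, cancel the exterior generators by a geometric series in the continuation map, and split the intrinsic complex almost orthogonally. We carry it out in three steps.

First, we cut off both $\omega$ and the Hamiltonian in the collar. The change of relative valuation along a solution is then exactly the topological energy of the cut-off pair. Thus both energies dominate the geometric energy in the outer part of the collar. This is a smoothed form of the integrated maximum principle \cite{AS}. Auxiliary two-forms were used to filter Floer complexes by McLean \cite{McL} and Sun \cite{Sun}.

Second, a solution which meets a fixed hypersurface in the collar spends a definite energy there. The argument is that of Usher \cite[Lemma 2.3]{U09} and Hein \cite[\S3]{H}; see \cite{GV,BT} for refinements. We include a proof because we need it on the pair of pants. These two steps replace the exterior quantization theorem of \cite{G}, its packing and Reeb-graph arguments, and the smallness and oscillation conditions it imposes on the data. They show that every operation is block diagonal up to a small error, with the intrinsic operation as its inner block.

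Third, one Gaussian elimination removes both the exterior generators and the acyclic part of the intrinsic complex. A single estimate then transfers all operations. Applied to the identity map, it gives the isometry. Applied to a continuation map, it replaces the weight-doubling argument of \cite{G}, so that no units are needed.

\subsection{Organization of the paper}
Section~\ref{secBasics} recalls the foundations. Section~\ref{secEnergy} contains the two energy estimates, and Section~\ref{secReduction} deduces Theorem A. Section~\ref{secDepth} splits a complex of finite boundary depth. Section~\ref{secPert} proves Theorem B.

\section{Basics}\label{secBasics}

\subsection{Notation and conventions}
The Novikov ring $\Lambda$ consists of the sums $\sum a_iT^{\lambda_i}$ with $a_i\in R$ and $\lambda_i\to+\infty$. It is normed by $|T^\lambda|=e^{-\lambda}$, with $R$ trivially normed. Put $\Lambda_{[0,\hbar)}=\Lambda_{\ge0}/T^\hbar\Lambda_{\ge0}$. Norms are non-Archimedean, direct sums carry the maximum norm, and cohomology carries the quotient seminorm. Gradings are by $\bZ$ or $\bZ/2$, and completions are degreewise.

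For a complete normed $R$-module $G$, the module $G_\Lambda=G\widehat\otimes\Lambda$ consists of the sums $x=\sum_\lambda T^\lambda g_\lambda$ with $e^{-\lambda}|g_\lambda|\to0$. It has a norm and a \emph{relative valuation},
\[
|x|=\max_\lambda e^{-\lambda}|g_\lambda|,\qquad
\val_\theta(x)=\inf\{\lambda:g_\lambda\ne0\}\in[-\infty,\infty].
\]
The sets $\{\val_\theta\ge b\}$ are norm closed. A $\Lambda$-multilinear map $\Phi$ between such modules has \emph{type $(a,b)$} if
\[
|\Phi|_\infty\le e^{-a}\qquad\text{and}\qquad\val_\theta(\Phi)\ge b.
\]
Here $|\Phi|_\infty$ is the operator norm, and the second condition means that inputs with $\val_\theta\ge0$ give outputs with $\val_\theta\ge b$. So \emph{small} means of type $(a,\hbar)$ for some $a>\hbar$.

Types add under composition and are preserved by convergent sums. A map over $R$ of norm at most $e^{-a}$ extends to a map of type $(a,0)$, denoted by the same letter. If $N$ has type $(a,b)$ with $a>0$ and $b\ge0$, the geometric series shows that $1+N$ is an isometric automorphism and that $(1+N)^{-1}-1$ has type $(a,b)$.

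\subsection{The Hamiltonian Floer package}\label{ssPackage}
We use two domains $\Sigma$. One is the cylinder $\bR\times\bR/\bZ$, with coordinates $(s,t)$. The other is the pair of pants $\mathbb C\setminus\{\pm1\}$, with $s+it=\frac1{2\pi}\log(z^2-1)$. There $dt$ is a smooth closed form vanishing only at $z=0$. The set $\{s<0\}$ consists of two half-cylinders of circumference $1$, and $\{s>0\}$ is one of circumference $2$. Inputs lie at $s=-\infty$.

A Floer datum is a $\Sigma$-dependent Hamiltonian $H$ and compatible almost complex structure $J$, independent of $s$ on the ends. On the output of the pair of pants we rescale time, so the output Hamiltonian is $2H$. The datum is \emph{monotone} if $\partial_sH\ge0$. With $\omega(X_H,\cdot)=dH$, a solution of $(du-X_H\otimes dt)^{0,1}=0$ satisfies
\begin{equation}\label{eqEnergy}
\Etop(u):=\int u^*\omega+d\bigl(H(u)\,dt\bigr)=\int\bigl(|\partial_tu-X_H|^2+\partial_sH\bigr)\,ds\,dt.
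\end{equation}

The complex $CF^*(H)$ is free over $\Lambda$ on the one-periodic orbits, which have norm $1$. A datum, or a compact family of data, with $k\le2$ inputs defines a \emph{Floer operation}
\begin{equation}\label{eqOperation}
(\gamma_1,\dots,\gamma_k)\longmapsto\sum_{\gamma_0,\lambda}n_\lambda(\gamma_1,\dots,\gamma_k;\gamma_0)\,T^\lambda\gamma_0 .
\end{equation}
The coefficient $n_\lambda\in R$ is the count attached to the space of \emph{stable configurations} (broken solutions with sphere bubbles) with these asymptotics and total topological energy $\lambda$. Besides the usual gluing identities we use two properties.
\begin{enumerate}
\item[(F1)] If this space is empty, then $n_\lambda=0$.
\item[(F2)] Suppose two Floer problems are identified on an open set which contains, for both problems, all stable configurations with given asymptotics and energy. Then the two coefficients agree.
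\end{enumerate}
For regular data both are clear. For virtual counts \cite{A}, (F1) is part of the formalism and (F2) is the locality hypothesis under which the theorem is stated in \cite[Appendix B]{G}.

A noncompact $M$ is \emph{geometrically of finite type} if it has a geometrically bounded $J_0$ and a proper function $f_0$, bounded below and with compact critical set, such that $X_{f_0}$ and $\nabla X_{f_0}$ are bounded. In that case data are required to be dissipative \cite{G23}, a condition at infinity which ensures compactness. Data equal to $(\epsilon f_0+\mathrm{const},J_0)$ at infinity are dissipative for small $\epsilon>0$. Any two dissipative data $H\le H'$ are joined by a monotone dissipative path \cite[Lemma 3.1 and Proposition A.18]{GV}.

\subsection{Telescopes and operations}\label{ssTel}
An \emph{acceleration datum} for $K$ is an increasing sequence of nondegenerate Hamiltonians $H_n$, negative on $K$, which tend to $0$ on $K$ and to $\infty$ elsewhere, together with monotone continuation data. Let $\kappa:CF^*(H_n)\to CF^*(H_{n+1})$ be the continuation maps. Then $SC^*_M(K)$ is the norm completion $C$ of
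\[
\bigoplus_n\bigl(CF^*(H_n)\oplus q\,CF^*(H_n)\bigr),\qquad d(qx)=-q\,dx+\kappa x-x,
\]
where $q$ has degree $-1$ and norm $1$.

Let $C'$ come from a datum $(H'_n)$ for $K'\supset K$, and $C^+$ from a sufficiently large datum $(H_n^+)$ for $K$. Monotone data give maps $\phi_n$ into $CF^*(H_n^+)$: continuation from $H_n$ or from $H'_n$, the BV operator (from the circle of data which rotates the input), and the product. Families with one more parameter give homotopies $\phi_n'$ between the two composites with $\kappa$. The formulas $x\mapsto\phi_nx$ and $qx\mapsto\pm q\phi_nx+\phi'_nx$ then define chain maps of telescopes \cite{V,TV,AGV}. We obtain
\begin{equation}\label{eqMaps}
\psi:C\to C^+,\qquad \res:C'\to C^+,\qquad \Delta:C\to C^+,\qquad \mu:C\otimes C\to C^+ .
\end{equation}
The comparison $\psi$ is a quasi-isomorphism. Followed by $\psi_*^{-1}$, the other three maps induce restriction, the BV operator and the product on $SH^*_M$.

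The map $\mu$ needs a comment. It is first defined on the telescope of the complexes $CF^*(H_n)\otimes CF^*(H_n)$. In \cite[\S3.3]{TV} the product is obtained by inverting the diagonal quasi-isomorphism from this telescope to $C\widehat\otimes C$, which sends $x\otimes y$ to itself and $q(x\otimes y)$ to $qx\otimes y+(-1)^{\deg x}\kappa x\otimes qy$. We precompose with an explicit left inverse instead. For $x,y$ at levels $l,n$, let $x',y'$ be their continuations to level $\max(l,n)$, and send
\begin{gather*}
x\otimes y\mapsto x'\otimes y',\qquad qx\otimes y\mapsto q(x'\otimes y')\ \text{ if }l\ge n,\\
x\otimes qy\mapsto(-1)^{\deg x}q(x'\otimes y')\ \text{ if }n\ge l,
\end{gather*}
and all other terms to zero. Substitution in the cases $l<n$, $l=n$, $l>n$ shows that this is a chain map. Consequently, on each summand, $d$ and the maps \eqref{eqMaps} are finite signed sums of composites of Floer operations and identity maps.

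\subsection{The intrinsic theory}
On $\widehat D$ put $\cA(\gamma)=-\int_\gamma\theta-\int H(\gamma)\,dt$. By Stokes' theorem, $\Etop=\sum_{j\ge1}\cA(\gamma_j)-\cA(\gamma_0)$. We may therefore set $T=1$ in \eqref{eqOperation} and give $\gamma$ the norm $e^{\cA(\gamma)}$. The completed telescope over $R$ is $(G,d_0)=SC^*_{\widehat D,\theta}(K;R)$. Its operations do not increase norms. Its \emph{boundary depth} is
\[
\beta=\sup_{0\ne x\in\im d_0}\ \inf_{d_0y=x}\log\frac{|y|}{|x|},
\]
with $\beta=0$ if $d_0=0$. For $R=\bQ$ this is $\beta(K)$. By invariance of the action-filtered theory \cite{V,G23,GV}, comparison maps are quasi-isomorphisms on every open ball about $0$. Hence they are isometries on cohomology and preserve $\beta$. This is what makes $\beta(K)$ and the seminormed module $SH^*_{\widehat D,\theta}(K;R)$ well defined.

\section{Adapted Hamiltonians and positivity of relative energy}\label{secEnergy}

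\subsection{Adapted data}
Near $\partial D$ write $\theta=r\alpha$, where $\alpha=\theta|_{\partial D}$. Then $-X_r$ is the Reeb field. Choose $1<r_0<r_1<r_2$ so that this collar extends past $r_2$, and put
\[
W=\{r_0\le r\le r_2\},\qquad W_1=\{r_1\le r\le r_2\}.
\]
Let $W_2$ be a closed subcollar in the interior of $W_1$, and let $Y$ be a level set of $r$ in the interior of $W_2$. Write $M=\Min\cup W\cup\Mout$, where $\Min\supset D$ and $\Mout$ are the closures of the two sides of $W$. We fix:
\begin{itemize}
\item a compatible $J_W$ on $W$ which preserves $\ker\alpha\cap\ker dr$ and sends $r\partial_r$ to the Reeb field;
\item a number $\sigma>0$ such that $3\sigma$ is less than every Reeb period;
\item a nondecreasing smooth $\chi:\bR\to[0,1]$, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$.
\end{itemize}

We also fix a \emph{profile}: a function $F>0$ on $W\cup\Mout$, equal to $\sigma r$ on $W$, such that all one-periodic orbits of $F$, $2F$ and $3F$ are constant and nondegenerate. To get one, take a positive Morse function $g$ equal to $r$ on a collar slightly longer than $W$, and to $f_0+\mathrm{const}$ at infinity. Beyond $W$, lower the slope of $F$ from $\sigma$ to a sufficiently small $\epsilon$, and continue by $\epsilon g+\mathrm{const}$. The constant $\hbar$ will not depend on $F$.

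\begin{df}\label{dfAdapted}
A Hamiltonian has \emph{profile $kF$ and intercept $c$}, where $k\in\{1,3\}$, if it equals $kF+c$ on $W\cup\Mout$. A monotone Floer datum with such Hamiltonians at its ends is \emph{adapted} if, for some function $c(s)$,
\[
J=J_W\ \text{ and }\ H=m(s)r+c(s)\ \text{ on }W,\qquad \partial_s(H-c)\ge0\ \text{ on }\Mout.
\]
Here $m$ is $\sigma$, $3\sigma$ or a translate of $(1+2\chi)\sigma$ on the cylinder, and $m=(1+\chi/2)\sigma$ on the pair of pants. An acceleration datum is adapted if its Floer data are adapted, its Hamiltonians share one profile, and their intercepts satisfy $c_{n+1}\ge c_n+1$.
\end{df}

\begin{lm}\label{lmExist}
Every compact $K\subset D$ has an adapted acceleration datum of profile $F$. Given such data for $K\subset K'\subset D$, there is an adapted acceleration datum for $K$ of profile $3F$ for which all the maps \eqref{eqMaps} are defined by adapted data.
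\end{lm}

\begin{proof}
Let $g$ be continuous on $\Min$ and negative on $K$. Since $K$ misses $W$, there is a function of either profile, with any sufficiently large intercept, which is negative on $K$ and exceeds $g$ on $\Min$. A small time-dependent perturbation in $\Min$ makes it nondegenerate. Define $H_n$ inductively in this way, with $g=\max\{\max_tH_{n-1},\ n\operatorname{dist}(\cdot,K)-1/n\}$. Likewise choose autonomous functions $\bar H_n>H_n$ of profile $F$, negative on $K$. Then choose $(H_n^+)$ of profile $3F$ so that $H_n^+$ also exceeds $H_n'$, $\bar H_n$ and $2\bar H_n$ at all times.

On cylinders, interpolate linearly using $\chi$. On the pair of pants, pass from $H_n$ to $\bar H_n$ on $\{s<-1\}$, and then to $\frac12H_n^+$ using $\chi$. These data are adapted because $F>0$. Gluing on a datum for $\kappa$ does not change $m$, up to translation, and for fixed $m$ the conditions on $H$ are convex. This gives adapted data for the homotopies. If $M$ is noncompact, replace the linear paths from $F$ and from $2F$ to $3F$, near infinity, by two fixed monotone dissipative paths. Every family is then constant near infinity, up to the term $c(s)$.

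In the classical setting we also need regularity. No orbit meets $W$ and no nonconstant sphere lies in $W$, so the usual generic perturbations can be supported off $W$. The strict inequalities above leave room to perturb $H$, except on $\Mout$ for data with constant $m$. There we perturb only $J$. The solutions which this cannot move are the constant cylinders at nondegenerate orbits, and these are regular.
\end{proof}

An adapted datum extends from $\Min\cup W$ to an adapted datum on $\widehat D$, with profile $F=\sigma r$ on the whole end; one may simply keep the formula $m(s)r+c(s)$. The extension creates no new orbits. We use the extended data to define the intrinsic complexes and operations. The rest of this section applies to $\widehat D$ as well as to $M$.

\subsection{Positivity of relative energy}
Let $H$ have intercept $c$. Call an orbit \emph{inner} or \emph{outer} according as it lies in $\Min$ or $\Mout$, and set
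\begin{equation}\label{eqNormalize}
a(\gamma)=\begin{cases}\cA(\gamma),&\gamma\text{ inner},\\-c,&\gamma\text{ outer}.\end{cases}
\end{equation}
For a solution $u$ with output $\gamma_0$ and inputs $\gamma_j$ put
\begin{gather*}
\Erel(u)=\Etop(u)+a(\gamma_0)-\sum_{j\ge1}a(\gamma_j),\\
E_W(u)=\int_{u^{-1}(W_1)}|\partial_tu-X_H|^2\,ds\,dt.
\end{gather*}
For a sphere bubble, $\Erel=\Etop$ is its area and $E_W$ is its area in $W_1$. Both $\Etop$ and $\Erel$ are additive over the components of a stable configuration.

\begin{lm}\label{lmPositive}
Every solution of an adapted datum, and every sphere bubble, satisfies $\Etop\ge E_W$ and $\Erel\ge E_W$.
\end{lm}

\begin{proof}
For spheres this is clear, and for solutions the first inequality follows from \eqref{eqEnergy}. Choose a nondecreasing function $f(r)$ which vanishes near $r_0$ and equals $r$ on $[r_1,r_2]$. Define a closed two-form and a function by
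\[
(\omega',H')=\begin{cases}(0,\,0)&\text{on }\Min,\\ \bigl(d(f\alpha),\ m(s)f\bigr)&\text{on }W,\\ (\omega,\ H-c(s))&\text{on }\Mout.\end{cases}
\]
On $W$ we have $\omega'=f'dr\wedge\alpha+f\,d\alpha$ and $X_H=mX_r$. The forms $dr\wedge\alpha$ and $d\alpha$ are both nonnegative on $J_W$-complex lines. Hence, on all of $M$,
\[
\omega'(X_H,\cdot)=d_MH',\qquad\omega'(v,Jv)\ge0,\qquad\partial_sH'\ge0.
\]
Since $\partial_tu-X_H=J\partial_su$, and $\omega'=\omega$ on $W_1$, we get
\begin{equation}\label{eqSecond}
\int u^*\omega'+d\bigl(H'(u)\,dt\bigr)=\int\bigl(\omega'(\partial_su,J\partial_su)+\partial_sH'\bigr)\,ds\,dt\ \ge\ E_W(u).
\end{equation}
Now $\omega-\omega'=d\vartheta$, where $\vartheta$ equals $\theta$ on $\Min$, $(r-f)\alpha$ on $W$, and $0$ on $\Mout$. The integral of $\vartheta+(H-H')\,dt$ over any asymptotic orbit $\gamma$, inner or outer, is $-a(\gamma)$. By Stokes' theorem the left side of \eqref{eqSecond} is $\Erel(u)$.
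\end{proof}

\subsection{The crossing estimate}

\begin{lm}\label{lmCross}
There is $\hbar>0$, depending only on the choices made in $W$ and on $\sigma$ and $\chi$, with the following property. Every solution of an adapted datum which meets $Y$, and every nonconstant sphere bubble which meets $Y$, has $E_W\ge3\hbar$.
\end{lm}

\begin{proof}
We use the monotonicity lemma \cite[Proposition 4.3.1]{Sik}. Given a compact set in a symplectic manifold with a compatible almost complex structure, there are $\delta_0,b_0>0$ such that the following holds for $x$ in that set and $\delta\le\delta_0$. A nonconstant connected holomorphic curve through $x$, proper over the ball $B_\delta(x)$, has area at least $b_0\delta^2$ in the ball. This settles the case of spheres.

Let $u$ be a solution meeting $Y$, and put $\Omega=u^{-1}(W_2)$. The positive constants $b_j$ below do not depend on $u$ or on the datum.

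\emph{Step 1: the energy bounds the area of $\Omega$.} Let $x:\bR/\ell\bZ\to M$ be the restriction of $u$ to a circle $\{s=\mathrm{const}\ne0\}$ which meets $\Omega$, say with $x(0)\in W_2$. By Definition~\ref{dfAdapted}, $\ell\le2$ and $\ell m\in[\sigma,3\sigma]$. Let $\phi^t$ be the flow of $X_r$, which preserves $r$. Follow the path $y(t)=\phi^{-mt}(x(t))$ until $x$ first reaches $\partial W_1$, or until $t=\ell$ if it never does. Then $|\dot y|\le b_1|\dot x-mX_r|$, and $y$ ends either on $\partial W_1$ or at $\phi^{-\ell m}(x(0))$.

There is no Reeb period in $[\sigma,3\sigma]$. So, by compactness, the length of $y$ has a positive lower bound in both cases. The Cauchy--Schwarz inequality gives
\[
\int_{x^{-1}(W_1)}|\dot x-mX_r|^2\,dt\ge b_2.
\]
Integrating over the circles which meet $\Omega$, we find
\begin{equation}\label{eqArea}
\int_\Omega ds\,dt\le 2E_W(u)/b_2.
\end{equation}

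\emph{Step 2: monotonicity for the graph.} Fix an area form $\nu$ on $\Sigma$ equal to $ds\wedge dt$, except near the point $z=0$ of the pair of pants. Over $u^{-1}(W)$ the graph of $u$ is holomorphic for the almost complex structure
\[
(\zeta,v)\longmapsto\bigl(j\zeta,\ J_Wv+m\,dt(j\zeta)X_r-m\,dt(\zeta)J_WX_r\bigr)
\]
on $\Sigma\times W$. Since $m'\ge0$, this structure is compatible with the symplectic form $\nu+\omega+d(mr\,dt)$. Up to translation there are four such structures, and each is translation invariant on the ends. Thus monotonicity holds uniformly along $\Sigma\times Y$, and the associated metrics are uniformly equivalent to the product metric. Applying monotonicity to a small ball in $\Sigma\times W_2$ centered on the graph gives
\[
b_3\le\operatorname{Area}(\text{graph of }u|_\Omega)\le b_4\int_\Omega(1+|du|^2)\,\nu\le b_5\Bigl(\int_\Omega\nu+E_W(u)\Bigr).
\]

Suppose $E_W(u)\to0$ along a sequence of solutions. Then $\int_\Omega ds\,dt\to0$ by \eqref{eqArea}. Hence $\int_\Omega\nu\to0$, because $ds\wedge dt$ has at most one zero and equals $\nu$ off a compact set. This contradicts the last display.
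\end{proof}

We fix this $\hbar$ from now on.

\begin{cy}\label{cyDichotomy}
Every stable configuration for adapted data has $\Etop\ge0$ and $\Erel\ge0$. If it meets $Y$, both energies are at least $3\hbar$. Otherwise, either it lies inside $Y$ and has $\Erel=0$, or all its asymptotics are outer.
\end{cy}

\begin{proof}
For the first two claims, add the estimates of Lemmas~\ref{lmPositive} and~\ref{lmCross} over the components. The image of a configuration together with its orbits is connected, and the orbits miss $Y$. So a configuration which misses $Y$ lies on one side of it. Inside $Y$ we have $\omega=d\theta$, and Stokes' theorem gives $\Erel=0$.
\end{proof}

\section{Reduction to the intrinsic complex}\label{secReduction}

\subsection{The relative Novikov lattice}
Let $C$ be the telescope of an adapted acceleration datum. The \emph{normalized generators} $T^{-a(\gamma)}\gamma$ and $qT^{-a(\gamma)}\gamma$ have norm $e^{a(\gamma)}$. The closed $R$-span of the inner ones is therefore identified isometrically with the module $G$ underlying the intrinsic complex. Write $O=O_0\oplus qO_0$ for the closed $R$-span of the outer ones. Then
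\[
C=G_\Lambda\oplus O_\Lambda .
\]
This defines $\val_\theta$ on $C$. Let $P:C\to G_\Lambda$ be the projection, and let $L=\{\val_\theta\ge0\}\subset C$ be the \emph{relative Novikov lattice}.

\begin{rem}\label{remNormal}
In \cite{G} an outer orbit $\gamma$ is normalized by its action $-c-F(\gamma)$. Since $F>0$, the resulting valuation $\val_{M,\theta}$ satisfies $\val_{M,\theta}\le\val_\theta$ on $C$, with equality on $G_\Lambda$. In the valuation estimates of Theorem B, $C$ occurs only as a source. So those estimates also hold, unchanged, for $\val_{M,\theta}$.
\end{rem}

\begin{prp}\label{prpBlock}
Let $\Phi$ be the differential, the identity, or one of the maps \eqref{eqMaps}, defined by adapted data. Let $\Phi_0$ be its intrinsic counterpart. Then $\Phi$ has type $(0,0)$, and
\begin{equation}\label{eqBlock}
\Phi=(\Phi_0\oplus\Phi_{\out})+\delta_\Phi,\qquad\delta_\Phi\text{ of type }(3\hbar,3\hbar),
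\end{equation}
where $\Phi_{\out}$ is the component of $\Phi$ whose inputs and output are all outer. Moreover, the component $(qO_0)_\Lambda\to(O_0)_\Lambda$ of $d$ has an inverse of type $(0,0)$.
\end{prp}

\begin{proof}
Consider first one Floer operation \eqref{eqOperation}. On normalized generators, the term $n_\lambda$ carries the power $T^{\lambda'}$, where $\lambda'=\lambda+a(\gamma_0)-\sum_{j\ge1} a(\gamma_j)$. So this term has type $(\lambda,\lambda')$. These two numbers are the energies $\Etop$ and $\Erel$ of every configuration it counts. By (F1) and Corollary~\ref{cyDichotomy}, every nonzero term has type $(0,0)$. It has type $(3\hbar,3\hbar)$ unless its orbits are all outer, or are all inner with $\lambda'=0$.

When the orbits are all inner and $\lambda'=0$, the corollary confines every configuration to the inside of $Y$, in $M$ and in $\widehat D$ alike. By (F2), $n_\lambda$ is the intrinsic coefficient. Since every configuration in $\widehat D$ has $\lambda'=0$, these terms make up exactly $\Phi_0$.

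This proves \eqref{eqBlock} for Floer operations. Among maps of type $(0,0)$, being block diagonal modulo type $(3\hbar,3\hbar)$ is preserved by sums and composites, and the inner blocks add and compose. So \eqref{eqBlock} holds for the telescope maps of \S\ref{ssTel}.

The last component in the statement is $qx\mapsto\kappa_{\out}x-x$. A term of $\kappa_{\out}$ has $\lambda=\lambda'+c_{n+1}-c_n\ge1$. So $\kappa_{\out}$ has type $(1,0)$, and the geometric series gives the inverse.
\end{proof}

\subsection{Gaussian elimination}
A chain map $p$ is a \emph{special deformation retraction} if there are a chain map $i$ and a homotopy $h$ with
\[
pi=1,\qquad 1-ip=dh+hd,\qquad h^2=0,\quad hi=0,\quad ph=0.
\]
The following lemma is standard; compare \cite[Lemma 4.2]{BN}.

\begin{lm}\label{lmGauss}
Let a complex $(C,d)$ split as a graded module as $S\oplus A\oplus B$, with projections $\pi_S,\pi_A,\pi_B$. Suppose $\varphi=\pi_Bd|_A:A\to B$ is bijective. Put
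\[
h=\varphi^{-1}\pi_B,\qquad p=\pi_S(1-dh),\qquad i=(1-hd)|_S,\qquad d_S=pdi.
\]
Then $d_S^2=0$, and $(p,i,h)$ is a special deformation retraction onto $(S,d_S)$.
\end{lm}

\begin{proof}
The map $h$ takes values in $A$ and vanishes on $S\oplus A$. This gives $h^2=0$, $hi=0$, $ph=0$ and $pi=1$. By the definition of $h$, we have $(1-hd)\pi_A=0$ and $\pi_B(1-dh)=0$. Hence
\[
ip=(1-hd)\pi_S(1-dh)=(1-hd)(1-dh)=1-dh-hd.
\]
In particular $ip$ commutes with $d$. So $i\,d_S=d\,i$ and $d_Sp=pd$, and $d_S^2=pd^2i=0$.
\end{proof}

\subsection{Formal locality: Theorem A}\label{ssThmA}
Write $G\widehat\otimes\Lambda_{[0,\hbar)}$ for the quotient of $\{\val_\theta\ge0\}\subset G_\Lambda$ by $\{\val_\theta\ge\hbar\}$.

\begin{thmA}
Let $K\subset D$ be compact, and compute $SC^*_M(K)$ with an adapted acceleration datum.
\begin{enumerate}
\item The lattice $L$ is a closed $\Lambda_{\ge0}$-subcomplex, and $L\otimes_{\Lambda_{\ge0}}\Lambda$ is dense in $SC^*_M(K)$.
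\item The projection $P$ induces a chain homotopy equivalence
\[
L/T^\hbar L\longrightarrow SC^*_{\widehat D,\theta}(K;R)\widehat\otimes\Lambda_{[0,\hbar)}.
\]
\item The maps \eqref{eqMaps}, defined by adapted data, preserve the lattices. Modulo $T^\hbar$, the projections $P$ intertwine them with the intrinsic maps.
\end{enumerate}
\end{thmA}

\begin{proof}
The lattice is closed, and its $\Lambda$-span contains all finite sums of generators. By Proposition~\ref{prpBlock}, the differential and the maps \eqref{eqMaps} preserve lattices and reduce modulo $T^\hbar$ to $\Phi_0\oplus\Phi_{\out}$. This proves (1) and (3). It also splits $L/T^\hbar L$ as the direct sum of the intrinsic complex and an outer complex. The latter is contractible, by the last claim of Proposition~\ref{prpBlock} and Lemma~\ref{lmGauss} with $S=0$.
\end{proof}

\section{Boundary depth}\label{secDepth}

From now on $R=\bQ$. We split the intrinsic complex by the familiar device of rounding its norm to a discrete one.

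\begin{lm}\label{lmSplit}
Let $(G,d_0)$ be a complete normed complex over $\bQ$, with $d_0$ bounded and of boundary depth $\beta<\infty$. Let $\cH=H^*(G,d_0)$ and $\eta>0$. There is a graded splitting $G=S\oplus A\oplus B$ into closed subspaces, with $B=\im d_0$ and $S\oplus B=\ker d_0$, such that:
\begin{enumerate}
\item the three projections have norm at most $e^\eta$;
\item the maps $\pi:G\to\cH$, $g\mapsto[\pi_Sg]$, and $\iota:\cH\to S$, $[z]\mapsto\pi_Sz$, have norm at most $e^\eta$;
\item $d_0:A\to B$ has an inverse of norm at most $e^{\beta+\eta}$.
\end{enumerate}
In particular $\cH\cong S$ is a complete normed space.
\end{lm}

\begin{proof}
The space $Z=\ker d_0$ is closed. So is $B$: an element of its closure is the sum of a series of boundaries $x_n\to0$, and these have primitives of norm at most $e^{\beta+1}|x_n|$, whose sum converges.

Work in one degree, and put $G_n=\{|g|\le e^{-n\eta}\}$ for $n\in\bZ$. These are $\bQ$-subspaces. Choose a complement $B_n$ of $B\cap G_{n+1}$ in $B\cap G_n$. Enlarge it to a complement $B_n\oplus S_n$ of $Z\cap G_{n+1}$ in $Z\cap G_n$, and then to a complement $B_n\oplus S_n\oplus A_n$ of $G_{n+1}$ in $G_n$. By successive approximation, each $g\in G_k$ has a unique expansion
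\[
g=\sum_{n\ge k}(b_n+s_n+a_n),\qquad b_n\in B_n,\ s_n\in S_n,\ a_n\in A_n,
\]
and every such series converges. As $Z$ and $B$ are closed, $g\in Z$ exactly when all $a_n$ vanish, and $g\in B$ exactly when all $s_n$ vanish too. Define the three projections by $\sum s_n$, $\sum a_n$ and $\sum b_n$. They preserve each $G_k$, which proves (1).

Now (2) follows from (1) by taking the infimum over representatives. For (3), the inverse sends $x$ to $\pi_Ay$ for any primitive $y$ of $x$, and we take the infimum over $y$.
\end{proof}

\section{Homological perturbation}\label{secPert}

\subsection{The retraction}\label{ssRetract}
Let $\beta=\beta(K)<\hbar$, and let $C$ be an adapted telescope for $K$, of either profile. Put
\[
V(K)=\cH_\Lambda=SH^*_{\widehat D,\theta}(K;\bQ)\widehat\otimes\Lambda.
\]
Split $G$ by Lemma~\ref{lmSplit}, with any $\eta\le\hbar/5$. Then
\[
C=S_\Lambda\oplus\widetilde A\oplus\widetilde B,\qquad\widetilde A=(A\oplus qO_0)_\Lambda,\qquad\widetilde B=(B\oplus O_0)_\Lambda.
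\]
Write $\delta=\delta_d$. By Proposition~\ref{prpBlock}, the block $\widetilde A\to\widetilde B$ of $d$ is
\[
\varphi=\varphi_0+\pi_{\widetilde B}\delta,
\]
where $\varphi_0$ is the direct sum of $d_0|_A$ and $qx\mapsto\kappa_{\out}x-x$. The map $\varphi_0$ has an inverse of type $(-\beta-\eta,0)$. So $\varphi_0^{-1}\pi_{\widetilde B}\delta$ has type $(3\hbar-\beta-2\eta,3\hbar)$, and the first entry is positive. Hence $\varphi$ is invertible, and $h=\varphi^{-1}\pi_{\widetilde B}$ has type $(-\beta-2\eta,0)$.

Apply Lemma~\ref{lmGauss}, identifying $S_\Lambda$ with $V(K)$ through $\pi$ and $\iota$. Since $\pi d_0=0$ and $d_0\iota=0$, we obtain a special deformation retraction $(p,i,h)$ of $C$ onto $(V(K),pdi)$ with
\[
p=\pi P-\pi P\delta h,\qquad i=\iota-h\delta\iota.
\]
Therefore
\begin{equation}\label{eqCorrection}
\begin{gathered}
p-\pi P\ \text{ and }\ i-\iota\ \text{ have type }(3\hbar-\beta-3\eta,\,3\hbar),\\
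p\ \text{ and }\ i\ \text{ have type }(-\eta,0).
\end{gathered}
\end{equation}

\begin{lm}[Transfer]\label{lmTransfer}
Let $\Phi$ be a map as in Proposition~\ref{prpBlock}, with $k\le2$ inputs, between telescopes for sets of boundary depth less than $\hbar$. Choose retractions as above for its source and for its target, independently. Then $p\,\Phi\,i^{\otimes k}$ differs by a small map from the map $(\Phi_0)_*$ induced on intrinsic cohomology.
\end{lm}

\begin{proof}
Let $\beta<\hbar$ and $\eta\le\hbar/5$ be the largest values which occur. Replace $p$ by $\pi P$ and each $i$ by $\iota$, one factor at a time. By \eqref{eqCorrection}, each replacement changes the composite by a map of type $(3\hbar-\beta-5\eta,3\hbar)$. What remains is
\[
\pi P\,\Phi\,\iota^{\otimes k}=\pi\Phi_0\iota^{\otimes k}+\pi P\,\delta_\Phi\,\iota^{\otimes k}.
\]
The first term is $(\Phi_0)_*$, and the second has type $(3\hbar-3\eta,3\hbar)$. Finally, $3\hbar-\beta-5\eta>\hbar$.
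\end{proof}

\subsection{Quantitative deformation: Theorem B}\label{ssThmB}
Recall that $\Phi$ is small if $|\Phi|_\infty<e^{-\hbar}$ and $\val_\theta(\Phi)\ge\hbar$.

\begin{thmB}
Let $K\subset D$ be compact with $\beta(K)<\hbar$.
\begin{enumerate}
\item There are a small differential $d_{\dfm}$ on $V(K)$ and a special deformation retraction
\[
\rho:SC^*_M(K)\longrightarrow(V(K),d_{\dfm}),\qquad\val_\theta(\rho)\ge0,\quad\val_\theta(\rho-\rho_0)\ge\hbar,
\]
where $\rho_0=\pi P$ is the order-zero reduction. The map $\rho$ is an isometry on cohomology. On the cohomology of the associated graded complexes it induces the comparison of Theorem A.

\item Let $K\subset K'\subset D$ with $\beta(K')<\hbar$. There is a chain map
\[
\res_{\dfm}:(V(K'),d_{\dfm})\longrightarrow(V(K),d_{\dfm})
\]
which differs from intrinsic restriction by a small map. The retractions of \textup{(1)} intertwine it with ambient restriction, up to chain homotopy.

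\item There are chain maps
\[
\Delta_{\dfm}:V^*(K)\to V^{*-1}(K),\qquad\mu_{\dfm}:V(K)\otimes V(K)\to V(K)
\]
which differ from the intrinsic BV operator and product by small maps. Under $\rho_*$ they induce the ambient BV operator and product. In particular, the transported product on $H^*(V(K),d_{\dfm})$ is bounded, and it equals $\mu_{\dfm}$ when $d_{\dfm}=0$.
\end{enumerate}
\end{thmB}

\begin{proof}[Proof of \textup{(1)}]
Take an adapted telescope $C$ of profile $F$, and set $\rho=p$ and $d_{\dfm}=pdi$. Since $(d_0)_*=0$, Lemma~\ref{lmTransfer} shows that $d_{\dfm}$ is small. The estimates on $\rho$ are contained in \eqref{eqCorrection}. They show that $\rho$ agrees with $\pi P$ on each quotient $T^{n\hbar}L/T^{(n+1)\hbar}L$. As $\pi$ sends a $d_0$-cycle to its class, the induced map on cohomology is that of $P$.

For the isometry, let $(p',i')$ be a second retraction of $C$, built with any $\eta'\le\hbar/5$. By Lemma~\ref{lmTransfer} for the identity, $pi'-1$ is small. So $pi'$ is an isometric isomorphism between the two deformed complexes. Since $p_*=(pi')_*p'_*$, we have $|p_*\xi|=|p'_*\xi|$ for all $\xi\in H^*(C)$. The mutually inverse maps $p'_*$ and $i'_*$ have norm at most $e^{\eta'}$. Hence
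\[
e^{-\eta'}|\xi|\le|p_*\xi|\le e^{\eta'}|\xi|,
\]
and we let $\eta'\to0$.
\end{proof}

\begin{proof}[Proof of \textup{(2)} and \textup{(3)}]
Let $C$ and $C'$ be the telescopes chosen in (1) for $K$ and $K'$; for (3) take $K'=K$. Choose $C^+$ and the maps \eqref{eqMaps} by Lemma~\ref{lmExist}, and a retraction $(p^+,i^+)$ of $C^+$ by \S\ref{ssRetract}. Identify the intrinsic cohomologies belonging to $C$ and $C^+$ by the isometry $(\psi_0)_*$.

By Lemma~\ref{lmTransfer}, the chain map $U=p^+\psi\,i$ differs from the identity by a small map. So $U$ is invertible and $U^{-1}-1$ is small. Since $\psi\simeq i^+Up$, the map $\bar\psi=i\,U^{-1}p^+$ is a homotopy inverse of $\psi$. The ambient operations with values in $C$ are therefore $\bar\psi\Phi$, for $\Phi\in\{\res,\Delta,\mu\}$.

Let $(p_1,i_1,h_1)$ be the retraction of the source telescope of $\Phi$, and define the chain map
\[
\Phi_{\dfm}=p\,(\bar\psi\Phi)\,i_1^{\otimes k}=U^{-1}\,p^+\Phi\,i_1^{\otimes k}.
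\]
By the first expression it induces the transported ambient operation on cohomology. By the second expression and Lemma~\ref{lmTransfer}, it equals $(1+N)\bigl((\Phi_0)_*+N'\bigr)$ with $N$ and $N'$ small. As $(\Phi_0)_*$ has type $(0,0)$, the difference $\Phi_{\dfm}-(\Phi_0)_*$ is small, and $|\Phi_{\dfm}|_\infty\le1$. Finally, for restriction,
\[
p\,(\bar\psi\res)-\res_{\dfm}p_1=p\,(\bar\psi\res)(dh_1+h_1d).
\]
So the square in (2) commutes up to the homotopy $p\,(\bar\psi\res)\,h_1$.
\end{proof}

\end{document}
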